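# AVERAGING AND THE KOSZUL COMPLEX IN A BANACH SPACE

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We give a short proof of Patyi's theorem that the Koszul complex of a linear section of a pseudoconvex open set $\Omega$, in a Banach space such as $\ell_2$, is exact on global sections and has acyclic kernel sheaves. Averaging over a unitary group exhibits each kernel sheaf as a direct summand of the direct image of a trivial bundle under a quadratic map. The theorem thus reduces to the vanishing theorem for trivial bundles. Hefer's lemma follows.

## 1. INTRODUCTION.

In finitely many variables the Koszul complex has finite length, and its kernels are proved acyclic by descending induction. In a Banach space the complex is infinite, and the induction has no place to start.

Patyi [P2] nevertheless proved that the kernels are acyclic. This paper gives another proof, which treats each kernel on its own and needs no induction.

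Fix complex Banach spaces $X',X'',Z$, and write $x=(x',x'')$ for points of $X=X'\times X''$. Denote by $\Lambda_p$ the Banach space of bounded alternating $p$-linear maps $(X'')^p\to Z$, with $\Lambda_0=Z$. For a Banach space $W$, denote by $\mathcal O^W$ the sheaf of holomorphic $W$-valued germs. Contraction with the Euler field $E(x'')=x''$ is the map $i_E:\mathcal O^{\Lambda_{p+1}}\to\mathcal O^{\Lambda_p}$ given by
$$(i_Eg)(x)(\xi_1,\dots,\xi_p)=g(x)(x'',\xi_1,\dots,\xi_p).$$
For $p\ge1$ let $K_p\subset\mathcal O^{\Lambda_p}$ be the kernel of $i_E$, and let $K_0=I\subset\mathcal O^Z$ consist of the germs that vanish where $x''=0$. Then $i_E$ sends $\mathcal O^{\Lambda_{p+1}}$ into $K_p$, and we have the Koszul complex
$$\dots\to\mathcal O^{\Lambda_3}\to\mathcal O^{\Lambda_2}\to\mathcal O^{\Lambda_1}\to I\to0.\tag{1.1}$$

An open set in a Banach space is *pseudoconvex* if its intersections with finite dimensional subspaces are. *Plurisubharmonic domination*, a notion due to Lempert [L1], holds in an open set if every locally upper bounded real function on it has a continuous plurisubharmonic majorant. We quote the following.

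**Theorem 1.1.** *Let $D$ be a pseudoconvex open subset of a Banach space with a Schauder basis.*

(a) (Patyi [P3, Thm. 1.1]; Lempert [L1] for unconditional bases.) *Plurisubharmonic domination holds in $D$.*

(b) (Lempert [L2], in the form [P1, Thm. 1.3(a)].) *If plurisubharmonic domination holds in $D$, then $H^q(D,\mathcal O^Z)=0$ for every Banach space $Z$ and all $q\ge1$.*

Finite bases are allowed, in which case both parts are classical. Our goal is the next theorem.

**Theorem 1.2.** *Suppose that $X'$ and $X''$ have Schauder bases, and let $\Omega\subset X$ be pseudoconvex open. Then*

(a) *the complex (1.1) is exact over $\Omega$, both on germs and on global sections, and*

(b) *$H^q(\Omega,K_p)=0$ for all $p\ge0$ and $q\ge1$.*

This is [P2, Thm. 1.2] without its hypothesis of domination in the pseudoconvex open subsets of $\Omega$, which Theorem 1.1(a) has since made redundant.

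The proof in [P2] also starts from Theorem 1.1(b). It then exhausts $\Omega$, factors refinements of coverings through finite coverings, chases a Čech–Koszul double complex, glues the resulting cochains, and shifts dimensions. Lempert and Patyi [LP] treat ideal sheaves of more general submanifolds through their theory of cohesive sheaves.

None of these steps is needed here. Exhaustion arguments stay inside Theorem 1.1, which concerns only real functions and trivial bundles. We apply part (b) of that theorem in an auxiliary space, and use part (a) only to check its hypothesis there.

The idea is easiest to see for $I$. Put $\pi(x',v,t)=(x',tv)$ for $v\in X''$ and $t\in\mathbb C$. A section $f$ of $I$ over $U$ gives a holomorphic function $F=f(x',tv)/t$ on $\pi^{-1}U$. Conversely, any holomorphic $F$ on $\pi^{-1}U$ gives a section
$$f(x)=\frac1{2\pi}\int_0^{2\pi}e^{-i\theta}F(x',e^{i\theta}x'',e^{-i\theta})\,d\theta$$
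of $I$ over $U$. The second operation undoes the first, so $I$ is a direct summand of $\pi_*\mathcal O^Z$. Since $\pi^{-1}U$ is pseudoconvex when $U$ is, $I$ is acyclic. For $K_p$ we replace the circle by the unitary group of $\mathbb C^{p+1}$.

The tools are classical. The map $\pi$ above is that of the deformation to the normal cone [F, Ch. 5]. Its version for general $p$, and the averaging, come from invariant theory [W]. Passing vanishing theorems to direct summands is familiar from the work of Hochster–Roberts and Boutot; see [G] for the analytic setting. The local formulas of §2 are the standard ones, also used in [P2]. The contribution of this paper is the splitting in Proposition 3.2 and its application to (1.1).

## 2. LOCAL EXACTNESS.

This section treats germs. Here and in §3 the Banach spaces are arbitrary.

**Proposition 2.1.** *The sheaf map $i_E:\mathcal O^{\Lambda_{p+1}}\to K_p$ is onto for every $p\ge0$.*

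*Proof.* Let $f$ be a section of $K_p$ on a product of balls centered at $(a',a'')$. We solve $i_Eg=f$ near that point. A hat marks an omitted argument.

If $a''\ne0$, choose $\lambda\in(X'')^*$ with $\lambda(a'')\ne0$, and put
$$g(x)(\xi_0,\dots,\xi_p)=\sum_{j=0}^p(-1)^j\frac{\lambda(\xi_j)}{\lambda(x'')}\,f(x)(\xi_0,\dots,\widehat{\xi_j},\dots,\xi_p).$$
When $\xi_0=x''$ the terms with $j\ge1$ vanish, because $i_Ef=0$. Hence $i_Eg=f$.

If $a''=0$, write $\partial_\xi$ for the derivative in the direction $\xi\in X''$, and put
$$df(x)(\xi_0,\dots,\xi_p)=\sum_{j=0}^p(-1)^j(\partial_{\xi_j}f)(x)(\xi_0,\dots,\widehat{\xi_j},\dots,\xi_p),\qquad g(x)=\int_0^1s^p\,df(x',sx'')\,ds.$$
For $1\le j\le p$, applying $\partial_{\xi_j}$ to the identity $f(x)(x'',\xi_1,\dots,\widehat{\xi_j},\dots,\xi_p)=0$ gives
$$(-1)^j(\partial_{\xi_j}f)(x)(x'',\xi_1,\dots,\widehat{\xi_j},\dots,\xi_p)=f(x)(\xi_1,\dots,\xi_p).$$
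Thus $i_E\,df=\partial_{x''}f+pf$, and
$$(i_Eg)(x)=\int_0^1\frac d{ds}\big(s^pf(x',sx'')\big)\,ds=f(x).$$
For $p=0$ the last equality uses $f(x',0)=0$. This proves Proposition 2.1.

## 3. AVERAGING.

In this section we realize $K_p$ as a direct summand. Fix $p\ge0$, let $e_0,\dots,e_p$ be the standard basis of $\mathbb C^{p+1}$, and put
$$Y=X'\times(X'')^{p+1}\times\mathbb C^{p+1}.$$
Write its points as $y=(x',V,t)$, and regard $V=(v_0,\dots,v_p)$ as the linear map $\mathbb C^{p+1}\to X''$ with $Ve_j=v_j$. Define
$$\pi:Y\to X,\qquad\pi(y)=(x',Vt)=(x',\,t_0v_0+\dots+t_pv_p).$$
The unitary group $G$ of $\mathbb C^{p+1}$ acts on $Y$ from the right by
$$yA=(x',VA,A^{-1}t),$$
and $\pi(yA)=\pi(y)$.

For $U\subset X$ open put $\tilde U=\pi^{-1}U$. The direct image $\pi_*\mathcal O^Z$ is the sheaf $U\mapsto\mathcal O(\tilde U,Z)$. Call $F\in\mathcal O(\tilde U,Z)$ *covariant* if
$$F(yA)=(\det A)\,F(y)\qquad\text{for } y\in\tilde U,\ A\in G.$$
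The covariant functions form a subsheaf $\mathcal C\subset\pi_*\mathcal O^Z$.

**Proposition 3.1.** *A covariant function $F$ vanishes at every point $y=(x',V,t)$ of its domain at which $v_0,\dots,v_p$ are linearly dependent.*

*Proof.* Let $P$ be the orthogonal projection of $\mathbb C^{p+1}$ onto a line in $\ker V$. As $VP=0$, the points
$$y_\zeta=(x',V,\,t+(\zeta-1)Pt),\qquad\zeta\in\mathbb C,$$
all lie over $\pi(y)$, and hence in the domain of $F$. If $|\zeta|=1$, then $A=1+(\zeta^{-1}-1)P$ is unitary, $\det A=\zeta^{-1}$, and $y_\zeta=yA$. So the entire function $\zeta F(y_\zeta)$ equals $F(y)$ on the unit circle, and therefore for all $\zeta$. Taking $\zeta=0$ proves Proposition 3.1.

**Proposition 3.2.** *The sheaf $K_p$ is a direct summand of $\pi_*\mathcal O^Z$.*

*Proof.* We construct sheaf homomorphisms
$$K_p\xrightarrow{\ L\ }\mathcal C\subset\pi_*\mathcal O^Z\xrightarrow{\ M\ }\mathcal C\xrightarrow{\ R\ }K_p$$
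whose composite is the identity. Their defining formulas are linear and commute with restriction to smaller open sets $U$.

*The lift $L$.* Let $f\in K_p(U)$. By Proposition 2.1, $U$ is covered by open sets $U_1$ on which $f=i_Eg$ for some holomorphic $g$. On $\tilde U_1$ put
$$(Lf)(y)=g(\pi(y))(v_0,\dots,v_p).$$
This function is holomorphic. It is covariant because $g(\pi(y))$ is an alternating $(p+1)$-linear map. For the same reason
$$t_0\,(Lf)(y)=g(\pi(y))(Vt,v_1,\dots,v_p)=f(\pi(y))(v_1,\dots,v_p).\tag{3.1}$$
As $\{t_0\ne0\}$ is dense in $Y$, (3.1) shows that $Lf$ does not depend on the choice of $g$. So the local definitions fit together to give $Lf\in\mathcal C(U)$.

*The mean $M$.* For $F\in\mathcal O(\tilde U,Z)$ put
$$(MF)(y)=\int_G(\det A)^{-1}F(yA)\,dA,$$
where $dA$ is the Haar probability measure. The integrand is continuous in $(y,A)$ and holomorphic in $y$, and $G$ is compact, so $MF$ is holomorphic. It is covariant by the invariance of $dA$. If $F$ is already covariant, then $MF=F$.

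*The restriction $R$.* For $F\in\mathcal C(U)$, $x\in U$, and $\xi_1,\dots,\xi_p\in X''$ put
$$(RF)(x)(\xi_1,\dots,\xi_p)=F\big(x',(x'',\xi_1,\dots,\xi_p),e_0\big).\tag{3.2}$$
The argument of $F$ lies over $x$, so the right side is holomorphic on all of $U\times(X'')^p$.

Covariance under the diagonal matrices that fix $e_0$ shows that (3.2) is multiplied by $\zeta$ when any one $\xi_j$ is, for $|\zeta|=1$. An entire function $h$ with $h(\zeta\xi)=\zeta h(\xi)$ for $|\zeta|=1$ equals its differential at $0$, as one sees by comparing Taylor coefficients in $\zeta$. Thus $(RF)(x)$ is a bounded $p$-linear map. It is then the mixed Fréchet derivative of (3.2) with respect to $\xi_1,\dots,\xi_p$ at $\xi=0$, so it depends holomorphically on $x$ in the norm of $p$-linear maps.

By Proposition 3.1, (3.2) vanishes whenever $x'',\xi_1,\dots,\xi_p$ are linearly dependent. Taking two of the $\xi_j$ equal shows that $(RF)(x)$ is alternating. Taking $\xi_1=x''$ shows that $i_ERF=0$ if $p\ge1$. Taking $x''=0$ shows that $RF\in I(U)$ if $p=0$. Hence $RF\in K_p(U)$.

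Finally, $MLf=Lf$ because $Lf$ is covariant. Formula (3.1) with $V=(x'',\xi_1,\dots,\xi_p)$ and $t=e_0$ reads $RLf=f$. So $RML$ is the identity, which proves Proposition 3.2.

## 4. VANISHING.

Here we finish the proof of Theorem 1.2, under whose hypotheses we now work. All spaces involved are metrizable, so Čech cohomology agrees with the cohomology computed from flabby resolutions.

**Proposition 4.1.** *For every $p\ge0$ the map $\pi$ of §3 satisfies $H^q(\Omega,\pi_*\mathcal O^Z)=0$ for $q\ge1$.*

*Proof.* If $U\subset X$ is pseudoconvex open, then so is $\tilde U$. Indeed, the polynomial map $\pi$ sends any finite dimensional subspace $Y_0\subset Y$ into a finite dimensional subspace $X_0\subset X$. If $\varphi$ is a continuous plurisubharmonic exhaustion function of $U\cap X_0$, and $|\cdot|$ is a Euclidean norm on $Y_0$, then $\varphi(\pi(y))+|y|^2$ is such a function on $\tilde U\cap Y_0$.

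The space $Y$ is a finite product of spaces with Schauder bases, so it has one. Theorem 1.1 therefore gives
$$H^q(\tilde U,\mathcal O^Z)=0\qquad\text{for } q\ge1 \text{ and } U\subset X \text{ pseudoconvex open.}\tag{4.1}$$

Take a flabby resolution $0\to\mathcal O^Z\to\mathcal F^0\to\mathcal F^1\to\cdots$ over $Y$. The sheaves $\pi_*\mathcal F^k$ are flabby, and (4.1) says that
$$0\to\pi_*\mathcal O^Z\to\pi_*\mathcal F^0\to\pi_*\mathcal F^1\to\cdots\tag{4.2}$$
is exact on sections over every pseudoconvex open $U$. Letting $U$ run through balls, we see that (4.2) is a flabby resolution. Taking $U=\Omega$ then proves Proposition 4.1.

*Proof of Theorem 1.2.* By Proposition 3.2 the group $H^q(\Omega,K_p)$ is a direct summand of $H^q(\Omega,\pi_*\mathcal O^Z)$, which is zero for $q\ge1$ by Proposition 4.1. This is (b).

By Proposition 2.1 the sequences
$$0\to K_{p+1}\to\mathcal O^{\Lambda_{p+1}}\xrightarrow{\ i_E\ }K_p\to0,\qquad p\ge0,$$
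are exact, so (1.1) is exact on germs. Since $H^1(\Omega,K_{p+1})=0$, the map $i_E:\mathcal O(\Omega,\Lambda_{p+1})\to K_p(\Omega)$ is onto for each $p\ge0$. This is (a), and Theorem 1.2 is proved.

## 5. AN EXTENSION AND HEFER'S LEMMA.

The bases entered only through (4.1). This lets us recover two further results of [P2, §5] in a few lines.

**Theorem 5.1.** *The conclusions of Theorem 1.2 hold for every pseudoconvex open $\Omega\subset X$ if $X$ is a direct summand of a Banach space with a Schauder basis.*

*Proof.* The space $Y$ is a direct summand of $X^{p+2}\times\mathbb C^{p+1}$, so $Y\times Y_1$ has a Schauder basis for some Banach space $Y_1$. Let $U\subset X$ be pseudoconvex open and $q\ge1$. Pull back by the projection $\tilde U\times Y_1\to\tilde U$, and then restrict to $\tilde U\times\{0\}$. This factors the identity of $H^q(\tilde U,\mathcal O^Z)$ through $H^q(\tilde U\times Y_1,\mathcal O^Z)$, which is zero by Theorem 1.1. So (4.1) holds, and the rest of §4 proves Theorem 5.1.

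**Theorem 5.2.** *Let $X$ be as in Theorem 5.1 and $\Omega\subset X$ pseudoconvex open. If $f\in\mathcal O(\Omega\times\Omega,Z)$ vanishes on the diagonal, then $f(x,y)=g(x,y)(x-y)$ for some $g\in\mathcal O(\Omega\times\Omega,\operatorname{Hom}(X,Z))$.*

*Proof.* In the coordinates $x'=y$, $x''=x-y$ on $X\times X$, the function $f$ is a section of $I$ over a pseudoconvex open set. By Theorem 5.1 it equals $i_Eg$ for a holomorphic $g$ with values in $\Lambda_1=\operatorname{Hom}(X,Z)$. This proves Theorem 5.2.
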